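\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\title{Most lens spaces that bound with $b_2=1$ are not knot surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Among the lens spaces that bound a simply connected smooth four-manifold with $b_2=1$, we show that the integer surgeries on knots in $S^3$ have density zero. We construct such four-manifolds for a family of lens spaces of orders $xyz\pm x^2\pm y^2$, containing the examples of Ballinger and of Jo, Park and Park, and prove that they all require one-handles. For symplectic fillings, we determine exactly which are knot traces. We also prove Ballinger's proposed bound $5n$ on the square of a sphere in $\#^n\C P^2$ under a hypothesis on geometric intersection numbers.
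\end{abstract}

\maketitle

\section{Introduction}

If a lens space is integer surgery on a knot in $S^3$, then it bounds a simply connected four-manifold with $b_2=1$, namely the trace of the surgery. Greene \cite{G13} determined which lens spaces are such surgeries, and raised the following question. Throughout, manifolds are smooth and oriented, and $L(p,q)$ is $-p/q$ surgery on the unknot.

\begin{question}\label{q}
Which lens spaces bound a simply connected four-manifold with $b_2=1$, and how do they compare with the knot surgeries?
\end{question}

The two classes are now known to differ. Tange \cite{T} gave the example $L(17,2)$. Ballinger \cite{B} found a two-parameter family of non-traces as complements of chains of spheres in $\#^n\C P^2$. Jo, Park and Park \cite{JPP} found another using rational homology projective planes, and proved that infinitely many of its boundaries are not positive integer surgeries. Each of these two families contains $O(N)$ lens spaces of order at most $N$, which is fewer than come from torus knots alone. They therefore leave open the possibility that the surgeries account for nearly all of the answer to Question~\ref{q}.

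Our main result is that the opposite holds. Say that a simply connected four-manifold $X$ with $b_2=1$ \emph{has a spine} if some knot trace embeds in $X$ inducing an isomorphism on $H_2$ (compare \cite{LL}). If $X$ has a handle decomposition without one-handles, then it has a spine, since after handle slides a single two-handle represents the generator of $H_2(X)$.

\begin{theorem}\label{density}
There are constants $c,C>0$ such that, for all large $N$, among the lens spaces of order at most $N$:
\begin{enumerate}
\item at least $cN\log^2N$ bound a simply connected positive definite four-manifold with $b_2=1$;
\item at most $CN\log N$ bound a simply connected four-manifold with $b_2=1$ that has a spine.
\end{enumerate}
Thus, apart from a proportion $O(1/\log N)$, the lens spaces that bound as in (1) are not integer surgeries on knots in $S^3$, and every one of their simply connected fillings with $b_2=1$ requires one-handles.
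\end{theorem}

The examples come from Ballinger's ring of spheres. He observed that it produces many lens spaces besides those in his family, but did not enumerate them. We give a closed formula for the boundary, and a divisibility argument that obstructs all of the manifolds at once.

\begin{theorem}\label{family}
Let $x,y,z\ge2$ be pairwise coprime and let $\epsilon,\eta\in\{\pm1\}$. Assume that $2x\le yz$ if $\epsilon=-1$, and that $2y\le xz$ if $\eta=-1$. Put
$$p=xyz+\epsilon x^2+\eta y^2,\qquad qy^2\equiv-x^2\pmod p.$$
Then $L(p,q)$ bounds a simply connected positive definite four-manifold with $b_2=1$ that has no spine.
\end{theorem}

The inequalities remove a redundancy: when $\eta=-1$, for instance, replacing $y$ by $xz-y$ does not change the lens space. With both signs negative, the triple $(2k-1,\,2n-1,\,4(n-k))$ recovers \cite[Theorem 1.1]{B}, the triple $(m,\,2,\,2mn+3m-2)$ gives the lens spaces of the family in \cite{JPP}, and $(3,2,5)$ gives $L(17,2)$.

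With both signs positive, the manifolds themselves are not new. They are mirrors of symplectic fillings from Lisca's classification \cite{L}, and the expression $xyz+x^2+y^2$ is familiar from the extremal P-resolutions of \cite{HTU}. Each has one one-handle, and Etnyre and Roy \cite{ER} found cases in which it cancels. In this setting we decide every case, and show that the order of growth in Theorem~\ref{density}(1) is exact.

\begin{theorem}\label{symp}
Let $W$ be a simply connected symplectic filling with $b_2=1$ of the standard contact structure on a lens space of order $p>2$. Lisca's description of $W$ determines pairwise coprime positive integers $x,y,z$ with $p=xyz+x^2+y^2$, and every such triple occurs. The following are equivalent:
\begin{enumerate}
\item $W$ is a knot trace;
\item $W$ has a spine;
\item $\min(x,y,z)=1$.
\end{enumerate}
The number of lens spaces of order at most $N$ that have such a filling lies, for large $N$, between two positive constant multiples of $N\log^2N$.
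\end{theorem}

The second theorem of \cite{B} constructs spheres in $\#^n\C P^2$ of square $5n-1$, and of square $5n$ when $4\mid n$. Ballinger suggests that these values are the largest possible, and conjectures this for $n=4$. Both values, and the role of divisibility by four, appear in the following upper bound.

\begin{theorem}\label{spheres}
Let $E_1,\dots,E_n\subset\#^n\C P^2$ be disjoint spheres representing an orthonormal basis, and let $S$ be an embedded sphere meeting $E_i$ transversally in $k_i$ points. Then
$$S\cdot S\le 4n+\sum_{k_i\ \mathrm{odd}}(2k_i-5).$$
In particular, if every odd $k_i$ is at most $3$, then $S\cdot S\le5n$, and $S\cdot S\le 5n-1$ unless $4\mid n$.
\end{theorem}

These results fall short of a full answer to Question~\ref{q}. We prove no matching upper bound for smooth fillings in Theorem~\ref{density}(1), and we do not settle Ballinger's conjecture for arbitrary spheres. In particular, we do not decide whether the class $(3,2)$ in $\C P^2\#\C P^2$ contains a sphere.

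\section{The ring of spheres}

We identify a slope $a/b\in[0,\infty]$ with the primitive vector $(a,b)$, and order such vectors by slope. Write $[(a,b),(a',b')]=a'b-ab'$, so that $v<v'$ exactly when $[v,v']>0$. A \emph{Farey path} is a sequence of slopes
$$v_0=(0,1),\ v_1,\ \dots,\ v_n,\ v_{n+1}=(1,0),\qquad [v_t,v_{t+1}]=1,\quad n\ge1.$$
Note that $[v_0,v]$ is the first coordinate of $v$.

Each slope $v\ne v_0,v_{n+1}$ is uniquely a sum $r+s$ of slopes with $[r,s]=1$, called its \emph{parents}. Let $I(v)$ be the open interval between them. Two such intervals are nested or disjoint. Farey paths are exactly the sequences obtained from $(v_0,v_{n+1})$ by repeatedly inserting the sum of two neighbors.

\begin{theorem}[Ballinger {\cite[Theorem 2.1 and Lemma 2.2]{B}}]\label{ring}
For each Farey path there are spheres $\Sigma_0,\dots,\Sigma_{n+1}\subset\#^n\C P^2$ with the following properties.
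\begin{enumerate}
\item For $0\le t\le n$, $\Sigma_t$ meets $\Sigma_{t+1}$ in one negative point, $\Sigma_{n+1}$ meets $\Sigma_0$ in one positive point, and there are no other intersections. The square of $\Sigma_t$ is $b_t=|[v_{t-1},v_{t+1}]|$, with cyclic indices.
\item The exterior of the spheres is $T^2\times D^2$, and the meridian of $\Sigma_t$ is $v_t\in\Z^2=\pi_1(T^2)$.
\item $H_2(\#^n\C P^2)$ has an orthonormal basis $e_1,\dots,e_n$ such that $e_i\cdot\Sigma_t$ is $-1$ if $t=i$, is $1$ if $v_t$ is a parent of $v_i$, and is $0$ otherwise.
\end{enumerate}
\end{theorem}

Call $c\in\Z^{n+2}$ a \emph{relation} if $\sum c_tv_t=0$. By (3), the numbers $\alpha\cdot\Sigma_t$ form a relation for every homology class $\alpha$. Our computations rest on an explicit converse.

\begin{lemma}\label{green}
Given a relation $c$, put $\lambda_t=\sum_{j<t}c_j[v_j,v_t]$ and $\langle c\rangle=-\sum_{t=0}^{n+1}\lambda_t[\Sigma_t]$. Then $\langle c\rangle\cdot\Sigma_t=c_t$ for all $t$.
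\end{lemma}
\begin{proof}
Set $v_{n+2}=-v_0$, so that $\lambda_0=\lambda_{n+2}=0$. For $1\le t\le n+1$ we have $v_{t-1}+v_{t+1}=b_tv_t$ and $[v_t,v_{t+1}]=1$. Hence
$$\langle c\rangle\cdot\Sigma_t=\lambda_{t-1}-b_t\lambda_t+\lambda_{t+1}=c_t.$$
Two relations that agree for $t\ge1$ also agree for $t=0$.
\end{proof}

\section{Chains with two marks: four-manifolds without spines}

Deleting $\Sigma_0$ leaves a linear chain of $n+1$ spheres, which we will alter in two places. Let $\delta_0,\dots,\delta_{n+1}$ be the standard basis of $\Z^{n+2}$.

\begin{defn}
A \emph{mark} is one of the following operations, together with the associated sign and data $u\in\Z^2$, $m\in\Z^{n+2}$ and $f\in H_2$.
\begin{itemize}
\item A \emph{vertex mark} at $1\le i\le n+1$ adds a $\C P^2$ summand containing a line of class $f$, and replaces $\Sigma_i$ by its connected sum with the reversed line. It has sign $+1$, and $u=v_i$, $m=\delta_i$.
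\item An \emph{edge mark} at $1\le i\le n$ smooths the intersection of $\Sigma_i$ with $-\Sigma_{i+1}$. It has sign $-1$, and $u=v_i+v_{i+1}$, $m=\delta_i+\delta_{i+1}$, $f=0$.
\end{itemize}
\end{defn}

Fix two marks, with data $(u,m,f)$ and $(u',m',f')$ and signs $\eta$ and $\epsilon$ respectively, such that $u<u'$. Define positive integers
$$x=[v_0,u],\qquad y=[v_0,u'],\qquad z=[u,u'],\qquad\text{so that}\qquad yu-xu'=zv_0.$$
Performing both operations gives a linear chain of spheres $S_1,\dots,S_\ell$ in $Z=\#^{\ell+1}\C P^2$, numbered starting from the end at $\Sigma_1$. Let $P$ be a plumbed neighborhood of the chain and let $X$ be its exterior. For two smoothings, the simple connectivity and the generator of $H_2(X)$ in the next proof appear in \cite[Proposition 3.1]{B}.

\begin{prop}\label{boundary}
We have $\pi_1(X)=\Z/\gcd(x,y)$. If this group is trivial, then $x,y,z$ are pairwise coprime, $X$ is positive definite with $b_2=1$, and $\partial X=L(p,q)$, where $p=xyz+\epsilon x^2+\eta y^2$ and $qy^2\equiv-x^2\pmod p$.
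\end{prop}
\begin{proof}
Start with the group $\Z^2$ of Theorem~\ref{ring}(2) and apply van Kampen's theorem. Deleting $\Sigma_0$ from the configuration kills $v_0$. A vertex mark kills the meridian $v_i$, and an edge mark identifies $v_i$ with $-v_{i+1}$. So $\pi_1(X)=\Z^2/\langle v_0,u,u'\rangle=\Z/\gcd(x,y)$.

Assume $\gcd(x,y)=1$. Since $u$ and $u'$ are primitive, $z$ is coprime to $xy$. Since $H_1(X)=0$, the sequence $0\to H_2(X)\to H_2(Z)\to H^2(P)\to0$ is exact. Thus $H_2(P)$ is a primitive sublattice of rank $\ell$ in $H_2(Z)$, and its orthogonal complement is $H_2(X)\cong\Z$.

Consider the relations
$$c=ym-xm'-z\delta_0,\qquad c'=x\delta_1-m+h\delta_0,$$
where a suitable $h\in\Z$ exists because $v_1$ has first coordinate $1$. Put
$$\sigma=\langle c\rangle+yf-xf',\qquad \alpha=\langle c'\rangle-f.$$
When we pair these classes with the $S_j$, the term $m$ or $m'$ of a vertex mark is cancelled by the corresponding term $f$ or $f'$. The two entries of an edge mark cancel each other, because $\Sigma_i$ and $\Sigma_{i+1}$ enter the same $S_j$ with opposite signs. Therefore $\sigma\cdot S_j=0$ for all $j$, while $\alpha\cdot S_1=\pm x$ and $\alpha\cdot S_j=0$ for $j>1$.

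The coefficients that Lemma~\ref{green} assigns to $c$ are $\lambda_t=\lambda(v_t)$, where
\begin{equation}\label{lambda}
\lambda(v)=-z[v_0,v]+y\max([u,v],0)-x\max([u',v],0).
\end{equation}
The sum $\sum\lambda_tm_t$ equals $-xz$ for a vertex mark and $y-xz$ for an edge mark. The sum $\sum\lambda_tm'_t$ equals $0$ for a vertex mark and $-x$ for an edge mark. Also $\lambda_0=0$ and $\lambda_1=-z$. It follows that
\begin{align*}
\sigma\cdot\sigma&=-\textstyle\sum\lambda_tc_t+y^2f\cdot f+x^2f'\cdot f'=xyz+\eta y^2+\epsilon x^2=p,\\
\sigma\cdot\alpha&=-\textstyle\sum\lambda_tc'_t-yf\cdot f=-\eta y.
\end{align*}
As $\sigma\cdot\Sigma_0=-z$ is coprime to $y$, the class $\sigma$ is primitive. So it generates $H_2(X)$, and $H_2(P)$ has determinant $p$.

Consequently $\partial X=-\partial P=L(p,q')$, where $q'$ is the determinant of the chain $S_2,\dots,S_\ell$. By exactness there is $w\in H_2(Z)$ with $w\cdot S_1=1$ and $w\cdot S_j=0$ for $j>1$. Its orthogonal decomposition gives
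$$w\cdot w=\frac{q'}p+\frac{(w\cdot\sigma)^2}p,$$
so $q'\equiv-(w\cdot\sigma)^2\pmod p$. Moreover $\alpha\mp xw\in\Z\sigma$, so $x(w\cdot\sigma)\equiv\pm y\pmod p$. Hence $q'x^2\equiv-y^2$. Since $p$ is coprime to $xy$, this says that $qq'\equiv1$, and so $L(p,q')\cong L(p,q)$.
\end{proof}

Call $\sigma\in\Z^{\ell+1}$ a \emph{changemaker} if every integer between $0$ and $\sum|\sigma_i|$ is the sum of a subset of the $|\sigma_i|$. The next lemma is Greene's obstruction \cite[Theorem 3.3]{G15}. We include the argument to show that a spine is enough; see \cite{LL,F} for closely related uses of homology cobordism.

\begin{lemma}\label{change}
Let $X$ be simply connected and positive definite with $b_2=1$ and $\partial X=L(p,q)$, where $p\ge2$. Let $P$ be a positive definite linear plumbing with $\partial P=-\partial X$, and identify $H_2(X\cup P)$ with $\Z^{\ell+1}$ by Donaldson's theorem \cite{D}. If $X$ has a spine, then a generator $\sigma$ of $H_2(X)$ is a changemaker.
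\end{lemma}
\begin{proof}
For $0\le i\le p/2$, let $\mathfrak t_i$ be the restriction to $\partial X$ of the $\operatorname{Spin}^c$ structure on $X$ with $\langle c_1,\sigma\rangle=p-2i$. The complement of the embedded trace is a homology cobordism from some $S^3_p(K)$ to $\partial X$. By the invariance of correction terms \cite{OS} and the surgery formula \cite[Proposition 1.6]{NW},
$$4d(\partial X,\mathfrak t_i)=\frac{(p-2i)^2}p-1-8V_i(K),\qquad V_0(K)\ge V_1(K)\ge\dots\ge0.$$
The plumbing with all weights at least $2$ is sharp \cite[Section 2]{G15}, and $P$ is obtained from it by adding $\C P^2$ summands, which preserves sharpness. This means that the minimum of $c_1^2-\ell$ over the extensions of $\mathfrak t_i$ to $P$ is $-4d(\partial X,\mathfrak t_i)$. Gluing, we get
$$\min\{\kappa\cdot\kappa-(\ell+1):\kappa\in\Z^{\ell+1}\text{ characteristic},\ \kappa\cdot\sigma=p-2i\}=8V_i(K).$$
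So $V_i(K)=0$ exactly when $p-2i=\kappa\cdot\sigma$ for some $\kappa\in\{\pm1\}^{\ell+1}$. This holds when $p-2i=\sum|\sigma_j|$, and hence for all larger $i\le p/2$. Changing the sign of $\kappa$ if necessary, every integer of absolute value at most $\sum|\sigma_j|$ and of the same parity is a signed sum of all the $\sigma_j$. That is the changemaker condition.
\end{proof}

\begin{prop}\label{nospine}
If $\gcd(x,y)=1$ and $x,y,z\ge2$, then the manifold $X$ of Proposition~\ref{boundary} has no spine.
\end{prop}
\begin{proof}
The coordinate of $\sigma$ along a line added by a vertex mark is $y$ or $-x$. If $v_i$ has parents $r<s$, then Theorem~\ref{ring}(3) gives
$$\sigma\cdot e_i=\lambda(r+s)-\lambda(r)-\lambda(s).$$
By \eqref{lambda}, on the three sets of slopes
$$\{v\le u\},\qquad\{u\le v\le u'\},\qquad\{u'\le v\}\cup\{v_0\}$$
the function $\lambda$ agrees with the linear functions $-z[v_0,\cdot\,]$, $x[u',\cdot\,]$ and $0$, respectively. Any two of these linear functions are congruent modulo one of $x,y,z$. So if two of the sets together contain $r$, $r+s$ and $s$, then $\sigma\cdot e_i$ is divisible by one of $x,y,z$.

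Call $i$ \emph{exceptional} if no two of the sets contain these three slopes. In that case
$$v_0<r<u<r+s<u'<s.$$
Then $I(v_i)$ is the smallest interval of the form $I(v)$ that contains both $u$ and $u'$, so at most one index is exceptional. Also
$$u=a_1r+a_2(r+s),\qquad u'=a_3(r+s)+a_4s$$
with positive integers $a_j$. Both $r$ and $s$ have positive first coordinate, so $x,y\ge3$, and $z=a_1a_3+a_1a_4+a_2a_4\ge3$.

If no index is exceptional, then no coordinate of $\sigma$ is $\pm1$, so $1$ is not a subset sum. If one is, then at most one nonzero coordinate has absolute value less than $3$, so $1$ and $2$ are not both subset sums. Finally, $|\sigma\cdot\Sigma_0|=z\ge2$ shows that $\sigma$ is not a unit vector, so $p\ge\sum|\sigma_i|\ge2$. Thus $\sigma$ is not a changemaker, and Lemma~\ref{change} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{family}]
By Propositions~\ref{boundary} and~\ref{nospine}, it remains to find a suitably marked Farey path. Exchanging $(x,\epsilon)$ with $(y,\eta)$ inverts $q$, so we may assume $x<y$. Choose positive integers $x_*,y_*$ with $yx_*-xy_*=z$. The vectors $u=(x,x_*)$ and $u'=(y,y_*)$ are primitive. Neither has $v_0$ as a parent, because $x,y\ge2$. Every slope in $I(u')$ has first coordinate at least $y$, so $u\notin I(u')$.

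When $\eta=-1$, we may also arrange that $u'\notin I(u)$. To see this, let $r<s$ be the parents of $u$, and let $j$ be the first coordinate of $s$. Since $[u,s]=1$, we have $u'=au+zs$ for some integer $a$. Thus $j$ is determined by $0<j<x$ and $zj\equiv y\pmod x$, and
$$u'\in I(u)\iff a>0\iff y>zj.$$
If $y>zj$, replace $y$ by $\tilde y=xz-y$, and choose $u$ and $u'$ afresh. The new triple is pairwise coprime, and $\tilde y\ge y>x$ by hypothesis. The integer $p=y\tilde y+\epsilon x^2$ is unchanged, and $q$ is inverted because $y\tilde y\equiv-\epsilon x^2\pmod p$. The new value of $j$ is $x-j$, and $\tilde y<z(x-j)$, as required.

Now take the shortest Farey path in which the parents of $u'$ are adjacent. If $\eta=1$, subdivide other edges until $u$ is a vertex. If $\eta=-1$, the intervals $I(u)$ and $I(u')$ are disjoint, so we can instead subdivide other edges until the parents of $u$ are adjacent. Finally, insert $u'$ if $\epsilon=1$. The resulting path carries marks at $u$ and $u'$ with signs $\eta$ and $\epsilon$.
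\end{proof}

For example, for $(x,y,z)=(2,3,5)$ with two edge marks we may use the path $\frac01,\frac12,\frac11,\frac21,\frac10$. The chain has squares $9,2$, and $\sigma=(3,2,2)$ up to signs.

\section{Chains with two vertex marks: symplectic fillings}

We recall the classification in \cite[Theorem 1.1]{L}. Write $p/q=[a_1,\dots,a_k]$ as a negative continued fraction with all $a_t\ge2$. Let $(b_1,\dots,b_k)$ be an admissible tuple with continued fraction zero and with $b_t\le a_t$. For $k\ge2$, the admissible tuples with continued fraction zero are exactly the sequences of squares $(b_1,\dots,b_{n+1})$ coming from Farey paths. Surgery on the linear chain with framings $b_t$ gives $S^1\times S^2$. Fill this with $S^1\times B^3$, and attach $(-1)$-framed two-handles along $a_t-b_t$ meridians of the $t$-th component, for each $t$. The result is a symplectic filling of $-L(p,q)$ with its standard contact structure, and every symplectic filling is diffeomorphic to a blow-up of one of these.

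\begin{proof}[Proof of Theorem~\ref{symp}, except for the count]
A rational ball with boundary of order $p>1$ is not simply connected. So $W$ is one of Lisca's manifolds without blow-ups, and has exactly two two-handles. The case $k=1$ would give $p=2$, so the tuple $(b_t)$ comes from a Farey path.

Write $S^1\times B^3=V\times[0,1]$, with $V$ a solid torus. The meridians of the chain are curves of classes $v_t$ on parallel Heegaard tori $\partial V\times\{\mathrm{pt}\}$, where $v_0$ bounds a disk in $V$. Two handles along meridians of the same component, of winding number $x$, would give $\pi_1(W)=\Z/x$ and $p=2x^2$, which is excluded. So the handles are attached along curves of distinct slopes $u<u'$.

Put vertex marks at $u$ and $u'$. The exterior of $\Sigma_1\cup\dots\cup\Sigma_{n+1}$ in $\#^n\C P^2$ is $S^1\times B^3$. A vertex mark at $i$ adds to it a two-handle along the meridian of $\Sigma_i$, whose core is a punctured line in the new summand, and which raises $b_i$ by one. Hence $X=-W$. Proposition~\ref{boundary} now gives the triple $(x,y,z)$, and shows that it determines the boundary.

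Conversely, given a pairwise coprime triple, solve $yx_*-xy_*=z$ with $0\le y_*<y$. Take the shortest Farey path through $u=(x,x_*)$ and $u'=(y,y_*)$, and mark these vertices. An interior vertex with $b_t=1$ is the sum of its neighbors, so by minimality it is marked. Also, either $u'=v_{n+1}$, or $u'$ has finite slope greater than $1$, in which case $b_{n+1}\ge2$. So all squares in the marked chain are at least $2$, and the triple comes from one of Lisca's fillings.

Clearly (1) implies (2), and (2) implies (3) by Proposition~\ref{nospine}. For the remaining implication, let $F\subset\partial V$ be a punctured torus containing straight curves of classes $v_0,u,u'$. These curves meet pairwise in $x$, $y$ and $z$ points. The solid torus $V$ is $F\times[0,1]$ with a three-dimensional two-handle attached along $v_0$. Therefore $W$ is obtained from $F\times D^2$ by attaching two-handles along copies of the three curves, lying over three distinct points of $\partial D^2$. If two of the curves meet once, then $F$ is a regular neighborhood of their union, and their two-handles cancel the two one-handles of $F\times D^2$. What remains is a knot trace.
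\end{proof}

\section{Counting boundaries: the surgeries have density zero}

We count lens spaces up to orientation-preserving diffeomorphism.

\begin{prop}\label{lower}
For some $c>0$ and all large $N$, Theorem~\ref{family} with $\epsilon=\eta=1$ produces at least $cN\log^2N$ lens spaces of order at most $N$.
\end{prop}
\begin{proof}
Put $M=N^{1/5}$, and consider the pairwise coprime triples with
$$2\le x<y\le M,\qquad N/4\le xyz\le N/2.$$
For large $N$ these have $z\ge2$ and $M^4<p\le N$.

Suppose that $(x,y,z)$ and $(\tilde x,\tilde y,\tilde z)$ give the same lens space. Then $p=\tilde p$ and $\tilde q\equiv q^{\pm1}$, so $p$ divides $x^2\tilde y^2-\tilde x^2y^2$ or $y^2\tilde y^2-x^2\tilde x^2$. Both have absolute value less than $p$, and the second is positive. Hence the first vanishes, and the triples are equal.

For fixed $x$ and $y$, the number $z$ ranges over an interval of length $N/(4xy)$. This is much longer than $xy$, so there are at least $N\varphi(x)\varphi(y)/(8x^2y^2)$ choices of $z$. Let
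$$A=\sum_{x\le M}\frac{\varphi(x)}{x^2}\sim\frac6{\pi^2}\log M.$$
In the double sum $A^2$, the pairs $(x,y)$ with both entries divisible by a given prime $r$ contribute at most $A^2/r^2$, because $\varphi(rx)\le r\varphi(x)$. The sum of $1/r^2$ over all primes is less than $1/2$, so the coprime pairs contribute at least $A^2/2$. Those with an entry equal to $1$ contribute at most $2A$. The number of triples is therefore at least $N(A^2/2-2A)/16$.
\end{proof}

By \cite[Theorem 1.7 and Section 1.2]{G13}, if the linear lattice of $p/q$ is the orthogonal complement of a changemaker, then $q^{\pm1}\equiv-k^2\pmod p$ for a pair $(p,k)$ on Berge's list. Ignoring some side conditions, each pair on that list satisfies one of the following.
\begin{enumerate}
\item[(a)] $p=ik\pm1$ with $i,k\ge1$.
\item[(b)] $p\equiv\pm dU\pmod{k^2}$ with $k\ge1$ and $d$ a positive divisor of $U'$, where $(U,U')$ is $(2k+b,k-b)$, $(k+b,2k-b)$ or $(k+b,k+b)$, and $b=\pm1$.
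\item[(c)] $p$ divides $k^2+k+1$ or $k^2-k-1$.
\item[(d)] $11p=2k^2+k+1$ with $k\in\Z$.
\end{enumerate}

\begin{prop}\label{upper}
Conditions (a)--(d) give $O(N\log N)$ lens spaces of order at most $N$.
\end{prop}
\begin{proof}
Let $\tau$ be the divisor function, so that $\sum_{j\le N}\tau(j)=O(N\log N)$. This bounds case (a) directly. In case (c), each polynomial has at most two roots modulo any prime power, and so at most $\tau(p)$ roots modulo $p$. Case (d) gives $O(\sqrt N)$ pairs.

In case (b), the values $k\le6$ give at most $6N$ pairs. For $k\ge7$, write $U'=dt$. If $t\ge5$, then $k-1\le dU\le k^2/2$, so $p\ge k-1$. If $t\le4$, we use $pt\equiv\pm UU'\pmod{k^2}$. The product $UU'$ is congruent to an integer of absolute value between $k-1$ and $2k+1$, so $pt\ge k-1$. In either case $k\le4N+1$. The number of pairs with $k\ge7$ is thus at most a constant times
$$\sum_{7\le k\le4N+1}\Bigl(\frac N{k^2}+1\Bigr)\sum_{b=\pm1}\bigl(\tau(k+b)+\tau(2k+b)\bigr)=O(N\log N).$$
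\end{proof}

\begin{proof}[Proof of Theorem~\ref{density} and of the count in Theorem~\ref{symp}]
Part (1) of Theorem~\ref{density} is Proposition~\ref{lower}. For part (2), suppose that $X$ has a spine and $\partial X=L(p,q)$ with $p\ge2$. At the cost of a factor of two in the count, we may assume that $X$ is positive definite. Apply Lemma~\ref{change} with $P$ the plumbing whose weights are all at least $2$. Since $H_1(X)=0$, the linear lattice $H_2(P)$ is the whole orthogonal complement of the changemaker $\sigma$. It contains no unit vectors, so $\sigma$ has no zero coordinates, as Greene's convention requires. Proposition~\ref{upper} now gives (2).

The lower bound in Theorem~\ref{symp} is again Proposition~\ref{lower}. The upper bound holds because the triple determines the boundary, and there are $O(N\log^2N)$ positive triples with $xyz\le N$.
\end{proof}

\section{Single spheres: an upper bound for the square in $\#^n\C P^2$}

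Rokhlin's double cover argument \cite{R} applies to surfaces that are null-homologous modulo two. We reach that situation by adding some of the $E_i$ to the sphere, allowing the result to be nonorientable.

\begin{proof}[Proof of Theorem~\ref{spheres}]
Write $Z=\#^n\C P^2$. Let $J$ be the set of indices with $k_i$ odd, and put $K=\sum_{i\in J}k_i$. The union of $S$ with the $E_i$ for $i\in J$ is connected and represents zero in $H_2(Z;\Z/2)$. At each of its $K$ double points, orient the two sheets locally so that they meet positively, and take the oriented smoothing. We obtain a connected embedded surface $G$, whose normal Euler number and Euler characteristic are
$$e=S\cdot S+|J|+2K,\qquad\chi(G)=2+2|J|-2K.$$

Let $Y$ be the double cover of $Z$ branched along $G$. With $\Z/2$ coefficients, the Smith sequence reads
$$H_2(Z,G)\to H_1(Z,G)\oplus H_1(G)\to H_1(Y)\to H_1(Z,G).$$
Here $H_1(Z,G)=0$, and $H_2(Z,G)\to H_1(G)$ is onto, so $b_1(Y)=0$. Hence $b_2(Y)=2n+2-\chi(G)$. By the equivariant signature theorem, $Y$ has signature $2n-e/2$. Pulling back cohomology from $Z$ shows that $b_2^+(Y)\ge n$, that is,
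$$\bigl(2n+2-\chi(G)\bigr)+\bigl(2n-e/2\bigr)\ge2n.$$
Substituting for $e$ and $\chi(G)$ gives $S\cdot S\le4n+2K-5|J|$, which is the stated inequality.

If every odd $k_i$ is at most $3$, the right side is at most $5n$, with equality only when all $k_i=3$. In that case $S$ is characteristic, so $S\cdot S\equiv n\pmod{16}$ by Kervaire and Milnor \cite{KM}. Thus $S\cdot S=5n$ forces $4\mid n$.
\end{proof}

A sphere that improves on Ballinger's values must therefore meet some member of every such system $E_1,\dots,E_n$ in an odd number of points that is at least five.

\begin{thebibliography}{99}

\bibitem{B} W. Ballinger, \emph{Configurations of spheres in $\#^n\C P^2$}, arXiv:2209.12851.

\bibitem{D} S. K. Donaldson, \emph{The orientation of Yang--Mills moduli spaces and 4-manifold topology}, J. Differential Geom. \textbf{26} (1987), 397--428.

\bibitem{ER} J. B. Etnyre and A. Roy, \emph{Symplectic fillings and cobordisms of lens spaces}, arXiv:2006.16687.

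\bibitem{F} A. T. H. Fung, \emph{Integer surgeries rational homology cobordant to lens spaces}, arXiv:2405.11736.

\bibitem{G13} J. E. Greene, \emph{The lens space realization problem}, Ann. of Math. \textbf{177} (2013), 449--511.

\bibitem{G15} J. E. Greene, \emph{L-space surgeries, genus bounds, and the cabling conjecture}, J. Differential Geom. \textbf{100} (2015), 491--506.

\bibitem{HTU} P. Hacking, J. Tevelev and G. Urz\'ua, \emph{Flipping surfaces}, J. Algebraic Geom. \textbf{26} (2017), 279--345.

\bibitem{JPP} W. Jo, J. Park and K. Park, \emph{On lens spaces bounding smooth 4-manifolds with $b_2=1$}, arXiv:2410.22719.

\bibitem{KM} M. Kervaire and J. Milnor, \emph{On 2-spheres in 4-manifolds}, Proc. Nat. Acad. Sci. U.S.A. \textbf{47} (1961), 1651--1657.

\bibitem{LL} A. S. Levine and T. Lidman, \emph{Simply-connected, spineless 4-manifolds}, arXiv:1803.01765.

\bibitem{L} P. Lisca, \emph{On symplectic fillings of lens spaces}, Trans. Amer. Math. Soc. \textbf{360} (2008), 765--799.

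\bibitem{NW} Y. Ni and Z. Wu, \emph{Cosmetic surgeries on knots in $S^3$}, J. Reine Angew. Math. \textbf{706} (2015), 1--17.

\bibitem{OS} P. Ozsv\'ath and Z. Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. \textbf{173} (2003), 179--261.

\bibitem{R} V. A. Rokhlin, \emph{Two-dimensional submanifolds of four-dimensional manifolds}, Funct. Anal. Appl. \textbf{5} (1971), 39--48.

\bibitem{T} M. Tange, \emph{Homology spheres yielding lens spaces}, arXiv:1805.03455.

\end{thebibliography}

\end{document}
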